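# Tracking a first-passage time through noise: the optimal rule, the second-order risk, and arbitrary increments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burnashev and Tchamkerten found the leading term, of order $\sqrt\ell$, of the least mean absolute error in estimating from noisy observations the time at which a Gaussian random walk or Wiener process first reaches level $\ell$. Their bounds leave a gap of order at least $\ell^{1/4}$. We identify an exactly optimal stopping rule and determine the risk through order $\ell^{-1/2}$, in closed form for the Wiener process. At this order every threshold rule on the filtered signal, including theirs, is strictly suboptimal. For the Wiener process we also find the exact range of parameters in which the leading term is correct. Finally, we extend the leading term to every integrable random walk with positive drift and every memoryless observation of its increments.

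## 1. Setting and previous results

Throughout, $Z,Z'$ are independent standard normal variables, with density $\varphi$ and distribution function $\Phi$. The time set $\mathbb T$ is $\{0,1,2,\dots\}$ or $[0,\infty)$. In the first case, integrals over subsets of $\mathbb T$ are sums.

**The Gaussian models.** Let $B,W$ be independent standard Brownian motions, let $s,\varepsilon>0$, and put
$$X_t=st+B_t,\qquad Y_t=X_t+\varepsilon W_t,\qquad t\in\mathbb T .$$
We call this the *Gaussian walk* in discrete time and the *Wiener model* in continuous time. Let $(\mathcal Y_t)$ be the filtration of $Y$, and set
$$\rho=\frac1{1+\varepsilon^2},\qquad \sigma^2=1-\rho,\qquad M_t=st+\rho(Y_t-st),\qquad N_t=X_t-M_t .$$
The process $M$ generates $(\mathcal Y_t)$ and has drift $s$ and variance rate $\rho$. The process $N$ is centered, has variance rate $\sigma^2$, and is independent of $M$. Also,
$$N_t=\sigma^2(X_t-st)-\sigma\sqrt\rho\,W_t. \tag{1}$$

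**The general model.** Let $(\xi_i,\upsilon_i)$ be i.i.d. pairs. Here $\xi_i$ is real and integrable with mean $s>0$, and the observation $\upsilon_i$ lies in an arbitrary measurable space. Let $\mathcal Y_t$ be generated by $\upsilon_1,\dots,\upsilon_t$, and put
$$X_t=\sum_{i\le t}\xi_i,\qquad \zeta_i=\xi_i-E[\xi_i\mid\upsilon_i],\qquad N_t=\sum_{i\le t}\zeta_i,\qquad M=X-N,\qquad \sigma^2=E\zeta_1^2\in[0,\infty].$$
This contains the Gaussian walk, with consistent notation.

**The problem.** In every model let $\mathcal Y=\mathcal Y_\infty$ and
$$\tau_x=\inf\{t\in\mathbb T:X_t\ge x\},\qquad \eta_x=\inf\{t\in\mathbb T:M_t\ge x\}.$$
We call $\eta_x$ a *threshold rule*. For $\ell>0$ define
$$R_p(\ell)=\inf_\eta E|\eta-\tau_\ell|^p,\qquad R=R_1,\qquad r(\ell)=\sigma\sqrt{\frac{2\ell}{\pi s^3}} .$$
The infimum is over all $\mathcal Y$-measurable estimators, whether or not they are stopping times.

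**Previous results.** Niesen and Tchamkerten [1] introduced the problem of tracking a stopping time. For the Gaussian models, Burnashev and Tchamkerten [2, Theorems 2.3 and 2.6] proved
$$R(\ell)\sim E|\eta_\ell-\tau_\ell|\sim r(\ell)\qquad(\ell\to\infty). \tag{2}$$
For fixed $s,\varepsilon$, their upper and lower bounds differ by at least a constant times $\ell^{1/4}$. For varying $s,\varepsilon$ they impose three growth conditions, among them $s\ell\sigma^4\to\infty$. They pose the problem of finding a good lower bound in non-Gaussian settings.

In [3, Theorem 2] the same authors proved, for fixed $s,\varepsilon$ and every $p\ge1$,
$$R_p(\ell)\sim E|\eta_\ell-\tau_\ell|^p\sim(\sigma^2\ell/s^3)^{p/2}E|Z|^p. \tag{3}$$
In [4] they treat more general losses. These are the strongest results on this problem that I know of, and all are first-order and Gaussian. Kou and Zhong [5] study the joint law of the passage times of two correlated Brownian motions, which concerns a given threshold rule rather than the best estimator.

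## 2. Results

We start with an elementary observation. For absolute loss, seeing the future gains nothing at any level; [2] shows this only asymptotically. Peskir [6] obtained a median rule for a different hidden-target problem.

**Proposition 1.** *In every model above, let $\Pi_t=P(\tau_\ell\le t\mid\mathcal Y_t)$. The stopping time $\eta^\circ=\inf\{t:\Pi_t\ge1/2\}$ satisfies*
$$E|\eta^\circ-\tau_\ell|=R(\ell)=\int_{\mathbb T}E\min(\Pi_t,1-\Pi_t)\,dt. \tag{4}$$

In the Gaussian models define $D=-\inf_{t\in\mathbb T}X_t$, $\hat D=-\inf_{t\in\mathbb T}M_t$, and
$$b=\frac{2+\rho}{8}-\frac s2\,ED-s^2\int_{\mathbb T\setminus\{0\}}\Phi(-s\sqrt t)\,dt,$$
$$\kappa_*=b+\frac{s^2}{2\sigma^2}E\operatorname{Var}(D\mid\mathcal Y),\qquad \kappa(c)=b+\frac{s^2}{2\sigma^2}E(D-\hat D-c)^2 .$$

**Theorem 2 (second-order risk).** *Fix $s,\varepsilon>0$ in either Gaussian model, and let $\ell\to\infty$.*

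*(a) For every fixed real $c$,*
$$\frac{R(\ell)}{r(\ell)}=1+\frac{\kappa_*}{s\ell}+O\Big(\frac{\log^4\ell}{\ell^2}\Big),\qquad 
\frac{E|\eta_{\ell-c}-\tau_\ell|}{r(\ell)}=1+\frac{\kappa(c)}{s\ell}+O\Big(\frac{\log^4\ell}{\ell^2}\Big).$$

*(b) With $c_*=E(D-\hat D)$, we have $\kappa_*<\kappa(c_*)<\kappa(0)$ and*
$$\inf_{x\in\mathbb R}\frac{E|\eta_x-\tau_\ell|}{r(\ell)}=1+\frac{\kappa(c_*)}{s\ell}+o(1/\ell).$$
*Thus no choice of threshold is optimal to second order.*

*(c) In the Wiener model, put $\nu=\pi/\arccos(-\rho)$ and $\mu=\pi/\arccos(-\sqrt\rho)$. Then*
$$\kappa_*=-\frac18-\frac{(1+\rho)(\nu^2-1)}{12},\qquad 
\kappa(0)=-\rho\Big[\frac18+\frac{\mu^2}{4}\cot^2\frac{\pi\mu}2+\frac{\mu^2-1}{6}\Big],$$
*while $c_*=\sigma^2/(2s)$ and $\kappa(c_*)=\kappa(0)-\sigma^2/8$.*

For example, take the Wiener model with $\varepsilon=1$. The coefficient is $-9/32$ for the optimal rule, $-19/72$ for the best threshold, and $-29/144$ for the rule of [2].

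**Theorem 3 (bounds for all parameters).** *In the Wiener model, for all $\ell,s,\varepsilon>0$,*
$$1-\frac{1+\sigma}{2s\ell}\ \le\ \frac{R(\ell)}{r(\ell)}\ \le\ \frac{E|\eta_\ell-\tau_\ell|}{r(\ell)}\ \le\ E\Big[\Big(1+\frac{Z^2}{4s\ell}\Big)^{-1/2}\Big]<1. \tag{5}$$
*Hence, along an arbitrary sequence of parameters $(\ell,s,\varepsilon)$, relation (2) holds if and only if $s\ell\to\infty$.*

*For the Gaussian walk, for all $\ell,s,\varepsilon>0$,*
$$\Big(1-\frac{1+\sigma}{2s\ell}\Big)r(\ell)-1-\frac1s\ \le\ R(\ell)\ \le\ E|\eta_\ell-\tau_\ell|\ \le\ r(\ell)+2+\frac2s. \tag{6}$$

**Theorem 4 (arbitrary increments and observations).** *In the general model, with no further assumption,*
$$\lim_{\ell\to\infty}\frac{R(\ell)}{\sqrt\ell}=\lim_{\ell\to\infty}\frac{E|\eta_\ell-\tau_\ell|}{\sqrt\ell}=\sqrt{\frac{2\sigma^2}{\pi s^3}}\in[0,\infty].$$
*More generally, for every $p\ge1$,*
$$\liminf_{\ell\to\infty}\ell^{-p/2}R_p(\ell)\ge(\sigma^2/s^3)^{p/2}E|Z|^p. \tag{7}$$
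*If $E(\xi_1)_-^p<\infty$ and $E|\zeta_1|^{\max(p,2)}<\infty$, then $\ell^{-p/2}R_p(\ell)$ and $\ell^{-p/2}E|\eta_\ell-\tau_\ell|^p$ both converge to the right side of (7).*

Theorem 4 contains (3) and supplies the non-Gaussian lower bound asked for in [2]. The steps of $X$ may have infinite variance.

## 3. Preliminaries

**Proof of Proposition 1.** The event $\{\tau_\ell\le t\}$ and $\mathcal Y_t$ are jointly independent of the observation increments after $t$. Hence $\Pi_t=P(\tau_\ell\le t\mid\mathcal Y)$. In continuous time we use the version obtained by fixing the path of $M$ and integrating out $N$, which is adapted and right-continuous.

Thus $t\mapsto\Pi_t$ is the conditional distribution function of $\tau_\ell$ given $\mathcal Y$. So $\eta^\circ$ is a conditional median, and it attains $R(\ell)$. It is a stopping time because $\{\eta^\circ\le t\}=\{\Pi_t\ge1/2\}$. Formula (4) follows from
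$$|u-v|=\int_{\mathbb T}\big|1\{u\le t\}-1\{v\le t\}\big|\,dt,\qquad u,v\in\mathbb T. \tag{8}$$
∎

**A change of variable.** We use the classical substitution for inverse Gaussian laws. For $x>0$, the map $t\mapsto h=(x-st)/\sqrt t$ is a decreasing bijection from $(0,\infty)$ to $\mathbb R$. Its inverse $t=T(x,h)$ satisfies
$$\sqrt{T(x,h)}=\frac{\sqrt{h^2+4sx}-h}{2s}=\frac{2x}{\sqrt{h^2+4sx}+h},\qquad \frac{|dt|}{t}=\frac{2\,|dh|}{\sqrt{h^2+4sx}}. \tag{9}$$

**Mean passage times.** For $x>0$, both $E\tau_x$ and $E\eta_x$ equal $x/s$ in the Wiener model. For the Gaussian walk,
$$E\tau_x,\ E\eta_x\in[x/s,\ x/s+1+1/s]. \tag{10}$$
To see this, let $\xi$ be normal with mean $s$ and variance at most $1$. The normal law has decreasing mean residual life, so for $g>0$,
$$E[\xi-g\mid\xi\ge g]\le E[\xi\mid\xi\ge0]\le E[\xi\mid\xi\ge s]\le s+1 .$$
The mean overshoot is therefore at most $s+1$, and Wald's identity gives (10).

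## 4. Proof of Theorem 2

Constants in this section may depend on $s$ and $\varepsilon$. A quantity is *negligible* if it is $O(\ell^{-j})$ for every $j$. Put $I=[\ell/(4s),4\ell/s]$.

By (8), the risk is an integral over time of disagreement probabilities for running maxima. We first compute this integral with the current values in place of the running maxima. We then use the fact that a running maximum is almost always attained in the recent past.

### 4.1. Disagreement of the current values

Define
$$e_t(x,y)=P\big(\{X_t\ge x\}\,\triangle\,\{M_t\ge y\}\big),\qquad F(x,y)=\int_{\mathbb T}e_t(x,y)\,dt .$$

**Lemma 5.** *The function $y\mapsto e_t(x,y)$ is nonincreasing for $y\le x$ and nondecreasing for $y\ge x$. Uniformly for $x,y\in[\ell/2,2\ell]$, the times outside $I$ contribute negligibly to $F(x,y)$, and*
$$F(x,y)=r(x)\Big[1+\frac{2+\rho}{8sx}+\frac{s(y-x)^2}{2\sigma^2x}\Big]+O\big((1+|y-x|^4)\,\ell^{-3/2}\big). \tag{11}$$

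*Proof.* Let $p_t$ be the density of $M_t$. Independence of $M$ and $N$ gives
$$\partial_ye_t(x,y)=p_t(y)\Big[2\Phi\Big(\frac{y-x}{\sigma\sqrt t}\Big)-1\Big], \tag{12}$$
which proves the monotonicity. The statement about times outside $I$ follows from Gaussian tail bounds.

*Continuous time, $y=x$.* Put $H'=\sqrt\rho Z'$ and $H=H'+\sigma Z$. For each fixed $t$, the pair $(X_t,M_t)$ has the law of $(st+\sqrt tH,\ st+\sqrt tH')$. By Fubini's theorem,
$$F(x,x)=E|T(x,H')-T(x,H)|=-E[\operatorname{sgn}(Z)\,T(x,H)].$$
The second equality holds because $T$ decreases in $h$ and $Z$ is independent of $H'$. By symmetry, only the part of $T$ that is odd in $h$ contributes. So (9) gives
$$F(x,x)=\frac{E\big[\operatorname{sgn}(Z)H\sqrt{H^2+4sx}\big]}{2s^2}
=\sqrt{\frac{x}{s^3}}\,E\Big[\operatorname{sgn}(Z)\Big(H+\frac{H^3}{8sx}\Big)\Big]+O(x^{-3/2}).$$
We have $E[\operatorname{sgn}(Z)H]=\sigma\sqrt{2/\pi}$ and
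$$E[\operatorname{sgn}(Z)H^3]=\sigma\sqrt{2/\pi}\,(2\sigma^2+3\rho)=\sigma\sqrt{2/\pi}\,(2+\rho).$$
This proves (11) for $y=x$.

*Continuous time, general $y$.* By (9),
$$\int_0^\infty \frac{p_t(y)}{t^{1/2}}\,dt=E\frac{2}{\sqrt{\rho Z^2+4sy}}=\frac1{\sqrt{sy}}+O(y^{-3/2}),$$
$$\int_0^\infty \frac{p_t(y)}{t^{3/2}}\,dt=E\frac{2}{T(y,\sqrt\rho Z)\sqrt{\rho Z^2+4sy}}=O(y^{-3/2}).$$
Insert $2\Phi(u)-1=\sqrt{2/\pi}\,u+O(|u|^3)$ in (12), and use $y^{-1/2}=x^{-1/2}+O(|y-x|\ell^{-3/2})$. This gives
$$\partial_yF(x,y)=\sqrt{\frac2\pi}\,\frac{y-x}{\sigma\sqrt{sx}}+O\big((|y-x|+|y-x|^3)\,\ell^{-3/2}\big).$$
Integration in $y$ proves (11).

*Discrete time.* We compare the sum with the integral. Write
$$e_t(x,y)=\Psi\Big(\frac{x-st}{\sqrt t},\frac{y-st}{\sqrt t}\Big),\qquad \Psi(u,v)=P(\{H\ge u\}\triangle\{H'\ge v\}).$$
Since $(H,H')$ is a nondegenerate Gaussian vector, every derivative of $\Psi$ is bounded. For $st/\ell\in[1/8,8]$ and $j\ge1$, the $j$th time derivatives of the two arguments are $O(\ell^{1/2-j})=O(\ell^{-j/2})$.

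Take a smooth function $\chi$ with $0\le\chi\le1$, supported in $[1/8,8]$ and equal to $1$ on $[1/4,4]$. Then $f(t)=\chi(st/\ell)e_t(x,y)$ satisfies $f^{(6)}=O(\ell^{-3})$. The Euler–Maclaurin formula gives
$$\Big|\sum_nf(n)-\int f\Big|\le C\int|f^{(6)}|=O(\ell^{-2}).$$
The sum and the integral of $e_t-f(t)$ are both negligible. ∎

### 4.2. Localization

Let $m=\lceil\log^2\ell\rceil$. Both $e^{-sX_t}$ and $e^{-sM_t}$ are supermartingales with mean at most $e^{-s^2t/2}$. The maximal inequality gives
$$P\Big(\inf_{t\ge m}X_t<0\Big)\le e^{-s^2m/2},\qquad P(D>x)\le e^{-sx}, \tag{13}$$
and the same bounds for $M$ and $\hat D$.

For $n\in\mathbb T$, with maxima taken over $\mathbb T$, put
$$U_n=\max_{u\le m}(X_{n+u}-X_n),\qquad V_n=\max_{u\le m}(M_{n+u}-M_n),\qquad (U,V)=(U_0,V_0).$$
The pair $(U_n,V_n)$ is independent of $(X_n,M_n)$ and has the law of $(U,V)$. For every fixed $q\ge1$,
$$|U-V|\le\max_{u\le m}|N_u|,\qquad \|U-V\|_q=O(\sqrt m),\qquad \|U\|_q+\|V\|_q=O(m). \tag{14}$$
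By time reversal and (13), outside an event of probability at most $2e^{-s^2m/2}$,
$$\max_{u\le n+m}X_u=X_n+U_n,\qquad \max_{u\le n+m}M_u=M_n+V_n. \tag{15}$$

For a $\mathcal Y_m$-measurable variable $A$, define
$$J(A)=\int_{I\cap\mathbb T}E\,e_n(\ell-U,\ell-A)\,dn .$$

**Lemma 6.** *Uniformly for $|c|\le\ell/4$, the difference $E|\eta_{\ell-c}-\tau_\ell|-J(V+c)$ is negligible. Moreover,*
$$R(\ell)=J(E[U\mid\mathcal Y])+O(m^2\ell^{-3/2}).$$

*Proof.* Express the two risks by (8) and (4). By Gaussian tail and maximal inequalities, the times $t\notin I+m$ contribute negligibly. For $t=n+m$ with $n\in I$, apply (15). This proves the first assertion. It also shows that, up to a negligible error,
$$R(\ell)=\int_{I\cap\mathbb T}E\min(P_n,1-P_n)\,dn,\qquad P_n=P(X_n+U_n\ge\ell\mid\mathcal Y).$$

Let $A_n=E[U_n\mid\mathcal Y]$ and $z_n=(M_n+A_n-\ell)/(\sigma\sqrt n)$. The variable $A_n$ is a function of the increments of $M$ on $[n,n+m]$. Thus $(U_n,A_n)$ is independent of $(X_n,M_n)$, and its law does not depend on $n$. Since $N_n$ is independent of $(M,U_n)$,
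$$P_n=E\Big[\Phi\Big(z_n+\frac{U_n-A_n}{\sigma\sqrt n}\Big)\,\Big|\,\mathcal Y\Big].$$
In the Taylor expansion at $z_n$, the linear term has conditional mean zero. By (14) and Doob's inequality,
$$\operatorname{Var}(U_n\mid\mathcal Y)\le E[(U_n-V_n)^2\mid\mathcal Y]\le4\sigma^2m.$$
Hence $|P_n-\Phi(z_n)|\le\delta:=Cm/\ell$ for $n\in I$.

Now $J(A_0)$ is the integral over $n$ of the probability of $\{X_n+U_n\ge\ell\}\triangle\{z_n\ge0\}$. Given $\mathcal Y$, this event has probability $\min(P_n,1-P_n)$, unless $1/2$ lies between $P_n$ and $\Phi(z_n)$. In that case the excess is at most $|2P_n-1|\le2\delta$, and $|z_n|\le3\delta$ for large $\ell$. The total excess is therefore at most
$$2\delta\int_{I\cap\mathbb T}P\big(|M_n+A_n-\ell|\le C'm/\sqrt\ell\big)\,dn. \tag{16}$$
For $n\in I$ we have $p_n(y)\le C\ell^{-1/2}e^{-(y-sn)^2/(C\ell)}$, so $\sup_y\int_{I\cap\mathbb T}p_n(y)\,dn=O(1)$. Conditioning on $A_n$ shows that (16) is $O(\delta m/\sqrt\ell)=O(m^2\ell^{-3/2})$. ∎

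### 4.3. Proof of (a)

Let $A$ be either $E[U\mid\mathcal Y]$ or $V+c$ with $|c|\le2m$. By (14), the event $\{\max(|U|,|A|)>\ell/2\}$ has negligible probability. On its complement, apply Lemma 5 with $x=\ell-U$ and $y=\ell-A$, and expand in $U/\ell$. We obtain
$$\frac{J(A)}{r(\ell)}=1+\frac{K(A)}{s\ell}+O\Big(\frac{m^2+E|U-A|^4}{\ell^2}\Big), \tag{17}$$
where
$$K(A)=\frac{2+\rho}8-\frac s2EU+\frac{s^2}{2\sigma^2}E(U-A)^2 .$$
For $A=E[U\mid\mathcal Y]$ we have $\|U-A\|_4\le2\|U-V\|_4$. So by (14), $E|U-A|^4=O(m^2)$ for this $A$ and for each fixed $c$. It is $O(m^4)$ uniformly for $|c|\le2m$.

It remains to identify $K(A)$. Put $D_m=-\min_{t\le m}X_t$ and $\hat D_m=-\min_{t\le m}M_t$. Reversing the order of the increments on $[0,m]$ shows that $(U,A)$ has the law of $(X_m+D_m,\ M_m+A')$. Here $A'=E[D_m\mid\mathcal Y]$ in the first case and $A'=\hat D_m+c$ in the second. Since $N_m$ is independent of $A'$,
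$$EU=sm+ED_m,\qquad E(U-A)^2=\sigma^2m+2E[N_mD_m]+E(D_m-A')^2. \tag{18}$$

By (1), and by differentiating the likelihood ratio $\exp(sX_m-s^2m/2)$ in $s$,
$$E[N_mD_m]=\sigma^2E[(X_m-sm)D_m]=\sigma^2\,\partial_sED_m .$$
The Kac–Spitzer formula [7] states that
$$ED_m=\int_{\mathbb T\cap(0,m]}E(X_t)_-\,\frac{dt}t .$$
Its Brownian version follows from the discrete one by refining the time grid. Since $\partial_sE(X_t)_-=-t\,\Phi(-s\sqrt t)$, we get
$$E[N_mD_m]=-\sigma^2\int_{\mathbb T\cap(0,m]}\Phi(-s\sqrt t)\,dt .$$
Substitute this and (18) into $K(A)$. The terms linear in $m$ cancel, leaving
$$K(A)=\frac{2+\rho}8-\frac s2ED_m-s^2\int_{\mathbb T\cap(0,m]}\Phi(-s\sqrt t)\,dt+\frac{s^2}{2\sigma^2}E(D_m-A')^2 .$$
By (13) and the Cauchy–Schwarz inequality, $\|D-D_m\|_2$ and $\|\hat D-\hat D_m\|_2$ are negligible. So $K(A)$ equals $\kappa_*$ or $\kappa(c)$, respectively, up to an error that is negligible uniformly for $|c|\le2m$. Lemma 6 and (17) prove (a).

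### 4.4. Proof of (b)

Let $Q=E[D\mid\mathcal Y]-\hat D$. Since $E[D\mid\mathcal Y]\ge-M_t$ for every $t$, we have $Q\ge0$. Also $EQ=c_*$, and
$$\kappa(c)-\kappa_*=\frac{s^2}{2\sigma^2}\big[\operatorname{Var}Q+(c-c_*)^2\big].$$

For each integer $L$, the event
$$\{|M_t|\le1\text{ for all }t\le L\}\cap\{M_t\ge-2\text{ for all }t\}$$
has positive probability. On it, $Q\ge E\max_{t\le L}(-N_t)-3$, and this bound tends to infinity with $L$. Thus $Q$ is unbounded, so $\operatorname{Var}Q>0$ and $c_*>0$. This gives the strict inequalities.

For the infimum over thresholds, the upper bound is part (a) with $c=c_*$. For the lower bound, write $x=\ell-c$ and distinguish three ranges.

* If $|c|\le2m$, Section 4.3 gives the relative risk $1+\kappa(c)/(s\ell)+O(m^4/\ell^2)$ uniformly, and $\kappa(c)\ge\kappa(c_*)$.
* If $2m<|c|\le\ell/4$, note that $|U-V|\le m$ outside an event of negligible probability. The monotonicity in Lemma 5 then gives $J(V+c)\ge J(V+2m\operatorname{sgn}c)$ up to a negligible error. Lemma 6 reduces this case to the first.
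* If $|c|>\ell/4$, the risk is at least $|E\eta_{\ell-c}-E\tau_\ell|\ge\ell/(4s)-O(1)$, by the mean passage times in Section 3.

This proves (b).

### 4.5. Proof of (c)

By Brownian scaling we may take $s=1$. Then $D$ and $\hat D$ are exponential with means $1/2$ and $\rho/2$, and $\int_0^\infty\Phi(-\sqrt t)\,dt=1/2$. Hence
$$b=(\rho-4)/8,\qquad c_*=\sigma^2/2,\qquad \kappa(c_*)=\kappa(0)-\sigma^2/8 .$$
Let $N'$ be a copy of $N$ independent of $(M,N)$, and put $D'=-\inf_t(M_t+N'_t)$. Then $E\operatorname{Var}(D\mid\mathcal Y)=\frac12E(D-D')^2$.

Both $(D,D')$ and $(D,\hat D)$ are of the form $(D_1,D_2)$, the pair of all-time maxima of a planar Brownian motion with drift $(-1,-1)$ and covariance matrix $\left(\begin{smallmatrix}1&\rho\\ \rho&q\end{smallmatrix}\right)$. Here $q=1$ for the first pair and $q=\rho$ for the second. By time reversal, $(D_1,D_2)$ has the stationary law of this motion reflected orthogonally in the quadrant.

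We use the formula of Franceschi and Raschel for that law [8, Theorem 1 and Section 2.1]. For our parameters it reads as follows. Put
$$\Delta=q-\rho^2,\qquad \omega=\sqrt{\sigma^4+\Delta},\qquad \lambda=\frac{\pi}{\arccos(-\rho/\sqrt q)},\qquad w(\theta)=\cos\Big(\lambda\arccos\frac{\sigma^2-\Delta\theta}{\omega}\Big).$$
Then, for $\theta_1,\theta_2\le0$,
$$\Big[\theta_1+\theta_2-\tfrac12(\theta_1^2+2\rho\theta_1\theta_2+q\theta_2^2)\Big]Ee^{\theta_1D_1+\theta_2D_2}=\theta_1\phi_1(\theta_2)+\theta_2\phi_2(\theta_1), \tag{19}$$
where $\phi_1,\phi_2$ are Laplace transforms of finite measures and
$$\phi_1(\theta)=\frac{w'(0)\,\theta}{w(\theta)-w(0)} .$$

The left side of (19) is analytic near the origin. Compare the coefficients of $\theta_1\theta_2^2$, using that $D_1,D_2$ are exponential with means $1/2$ and $q/2$. This gives
$$2E[D_1D_2]=\phi_1''(0)+\rho q+q/2-q^2/2,$$
and hence
$$E(D_1-D_2)^2=\frac{1-q}2+q(q-\rho)-\phi_1''(0). \tag{20}$$

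The Chebyshev differential equation for $w$ is
$$(1+2\sigma^2\theta-\Delta\theta^2)w''+(\sigma^2-\Delta\theta)w'+\lambda^2\Delta\, w=0 .$$
With $\alpha=\arccos(\sigma^2/\omega)$ we have $w(0)=\cos\lambda\alpha$ and $w'(0)=-\lambda\sqrt\Delta\sin\lambda\alpha$. The equation and its derivative at $0$ give
$$u:=\frac{w''(0)}{w'(0)}=-\sigma^2+\lambda\sqrt\Delta\cot\lambda\alpha,\qquad \frac{w'''(0)}{w'(0)}=-3\sigma^2u-(\lambda^2-1)\Delta .$$
Therefore
$$\phi_1''(0)=\frac{u^2}2-\frac{w'''(0)}{3w'(0)}=-\frac{\sigma^4}2+\Delta\Big[\frac{\lambda^2}2\cot^2\lambda\alpha+\frac{\lambda^2-1}3\Big]. \tag{21}$$

For $q=1$ we have $\lambda=\nu$, $\Delta=\sigma^2(1+\rho)$ and $\cos2\alpha=-\rho$, so $\lambda\alpha=\pi/2$. By (20) and (21),
$$E(D-D')^2=\sigma^2\Big[1+\frac{\sigma^2}2-\frac{(1+\rho)(\nu^2-1)}3\Big].$$
For $q=\rho$ we have $\lambda=\mu$, $\Delta=\rho\sigma^2$ and $\cos\alpha=\sigma$, so $\lambda\alpha=\pi-\pi\mu/2$. Hence
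$$E(D-\hat D)^2=\sigma^2\Big[\frac{1+\sigma^2}2-\frac{\rho\mu^2}2\cot^2\frac{\pi\mu}2-\frac{\rho(\mu^2-1)}3\Big].$$
Substitution in the definitions of $\kappa_*$ and $\kappa(0)$ proves (c). ∎

## 5. Proof of Theorem 3

Consider first the Wiener model. Brownian scaling replaces $(s,\ell)$ by $(1,s\ell)$ and preserves the ratios in (5). So take $s=1$, and write $\tau=\tau_\ell$ and $\eta=\eta_\ell$.

**Upper bound.** At time $\tau\wedge\eta$, one of $X,M$ is at $\ell$ and the other is $|N_{\tau\wedge\eta}|$ below it. The strong Markov property and optional sampling for the submartingale $|N|$ give
$$E|\eta-\tau|=E|N_{\tau\wedge\eta}|\le E|N_\tau| .$$
Let $\psi(h)=E|\sigma h+\sqrt\rho Z'|$. By (1),
$$E\big[|N_\tau|\,\big|\,\tau=t\big]=\sigma\sqrt t\,\psi\big((\ell-t)/\sqrt t\big).$$
The density of $\tau$ is $\ell t^{-3/2}\varphi((\ell-t)/\sqrt t)$, so (9) yields
$$E|N_\tau|=\sigma\sqrt\ell\;E\Big[\psi(Z)\Big(1+\frac{Z^2}{4\ell}\Big)^{-1/2}\Big].$$
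The first factor in the expectation increases with $|Z|$ and the second decreases, so their covariance is nonpositive. Since $E\psi(Z)=\sqrt{2/\pi}$, the upper bound in (5) follows.

**Lower bound.** Let $\beta=N/\sigma$, a standard Brownian motion independent of $M$, and let $L^w$ be its local time at $w$. Let $\tau'$ be the first time $M-N$ reaches $\ell$, and put $\gamma=\tau\wedge\tau'$.

Given $\mathcal Y$, the times $\tau$ and $\tau'$ have the same law. The triangle inequality therefore gives $2R(\ell)\ge E|\tau-\tau'|$. At time $\gamma$, the lower of the processes $M\pm N$ is $2\sigma|\beta_\gamma|$ below $\ell$. The strong Markov property and Tanaka's formula, with $E\gamma<\infty$, give
$$R(\ell)\ge\sigma E|\beta_\gamma|=\sigma EL^0_\gamma. \tag{22}$$

The Green function of $(M,\beta)$ is
$$G(z,w)=\int_0^\infty\frac{e^{-(z-t)^2/(2\rho t)-w^2/(2t)}}{2\pi\sqrt\rho\,t}\,dt=\frac{e^{-(S-z)/\rho}\,k(S/\rho)}{\pi\sqrt\rho},\qquad S=\sqrt{z^2+\rho w^2}.$$
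Here, with $K_0$ the modified Bessel function,
$$k(x)=e^xK_0(x)=\int_0^\infty\frac{e^{-u}\,du}{\sqrt{u(u+2x)}} .$$
This integral shows that $k$ decreases and that $\sqrt x\,k(x)$ increases to $\sqrt{\pi/2}$. In particular, $G(\ell,0)\le(2\pi\ell)^{-1/2}$.

Put
$$f(y,w)=E\int_0^\infty1\{M_t<y\}\,dL_t^w=\int_{-\infty}^yG(z,w)\,dz .$$
We have $M_t<\ell$ for $t<\gamma$, and $\ell-M_\gamma=\sigma|\beta_\gamma|$. The strong Markov property and the excessivity of the Green function give
$$f(\ell,0)=EL^0_\gamma+Ef(\sigma|\beta_\gamma|,|\beta_\gamma|),\qquad EG(\sigma|\beta_\gamma|,|\beta_\gamma|)\le G(\ell,0). \tag{23}$$
By (9),
$$f(\ell,0)=\int_0^\infty\frac{P(M_t<\ell)}{\sqrt{2\pi t}}\,dt=\sqrt{\frac2\pi}\,E\sqrt{T(\ell,\sqrt\rho Z)}=\frac{E\sqrt{\rho Z^2+4\ell}}{\sqrt{2\pi}}\ge\sqrt{\frac{2\ell}\pi}. \tag{24}$$

We claim that
$$f(\sigma w,w)\le(1+\sigma)\,G(\sigma w,w),\qquad w\ge0. \tag{25}$$
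For $w=0$ the right side is infinite. Fix $w>0$ and let $g(z)=(S-z)/\rho$. Then $S=w$ at $z=\sigma w$, and
$$-g'(z)=\frac{1-z/S}{\rho}=\frac{w^2}{S(S+z)} .$$
If $|z|\le\sigma w$, then $S\le w$ and $S+z\le(1+\sigma)w$, so
$$\frac{k(S/\rho)}{k(w/\rho)}\le\sqrt{\frac wS}\le\frac wS\le-(1+\sigma)g'(z).$$
If $z<-\sigma w$, then $S>w$, so the same ratio is at most $1\le-g'(z)$. Thus, for all $z\le\sigma w$,
$$G(z,w)\le(1+\sigma)\frac{k(w/\rho)}{\pi\sqrt\rho}\,\frac{d}{dz}e^{-g(z)} .$$
Integration over $(-\infty,\sigma w]$ proves (25).

Combining (22)–(25),
$$R(\ell)\ge\sigma\Big[\sqrt{\frac{2\ell}\pi}-\frac{1+\sigma}{\sqrt{2\pi\ell}}\Big]=r(\ell)\Big(1-\frac{1+\sigma}{2\ell}\Big).$$
This proves (5). Both outer bounds in (5) tend to $1$ when $s\ell\to\infty$. The upper bound stays away from $1$ when $s\ell$ is bounded. The stated equivalence follows.

**The Gaussian walk.** Realize the walk by sampling the Wiener model at integer times. Each discrete passage time is at least its continuous counterpart, and by (10) the mean difference is at most $1+1/s$. Every estimator for the walk is also an estimator in the Wiener model. Hence (6) follows from (5) and the triangle inequality. ∎

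## 6. Proof of Theorem 4

We use three standard facts about stopped random walks; see Gut [9, Chapters 1–3].

* **(S1)** For a walk with i.i.d. integrable steps of mean $s>0$, the passage time $T_x$ of level $x$ satisfies $T_x/x\to1/s$ almost surely. The overshoots form a tight family.
* **(S2)** If moreover $p\ge1$ and the negative part of a step is in $L^p$, then $\{(T_x/x)^p:x\ge1\}$ is uniformly integrable.
* **(S3)** Let $N$ be a centered walk with i.i.d. steps in $L^q$, $q\ge2$, adapted to a filtration in which each step is independent of the past. If $\gamma_\ell$ are stopping times and $\{(\gamma_\ell/\ell)^{q/2}:\ell\ge1\}$ is uniformly integrable, then so is $\{|N_{\gamma_\ell}/\sqrt\ell|^q:\ell\ge1\}$.

Write $\tau=\tau_\ell$, $\eta=\eta_\ell$ and $n=\lfloor\ell/s\rfloor$. If $\sigma=0$, then $\eta=\tau$ and there is nothing to prove. In Steps 1–3 assume $0<\sigma<\infty$. As in [2, 3], we restart one walk at the passage time of the other.

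**Step 1: linearization.** We show that
$$s(\eta-\tau)=N_n+o_P(\sqrt\ell). \tag{26}$$
By (S1), $\tau/n$ and $\eta/n$ tend to $1$. Kolmogorov's maximal inequality then gives
$$N_\tau=N_n+o_P(\sqrt\ell),\qquad N_\eta=N_n+o_P(\sqrt\ell). \tag{27}$$

On $\{\eta<\tau\}$ we have $\tau-\eta=\tau'_g$, where $\tau'$ is the passage-time process of the walk $X_{\eta+\cdot}-X_\eta$ and
$$0<g=\ell-X_\eta=-N_\eta-(M_\eta-\ell). \tag{28}$$
By (27) and tightness of the overshoot, $g=-N_n+o_P(\sqrt\ell)=O_P(\sqrt\ell)$. The restarted walk has the law of $X$. So (S1) gives, for each fixed $K$,
$$\sup_{0\le x\le K\sqrt\ell}|s\tau'_x-x|=o_P(\sqrt\ell).$$
This proves (26) on $\{\eta<\tau\}$.

On $\{\tau<\eta\}$, apply the same argument to $M_{\tau+\cdot}-M_\tau$, with gap $\ell-M_\tau=N_\tau-(X_\tau-\ell)$. On $\{\tau=\eta\}$, the variable $N_\tau$ is the difference of the two overshoots, so (27) gives $N_n1\{\tau=\eta\}=o_P(\sqrt\ell)$. This proves (26).

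**Step 2: lower bound.** Given $\mathcal Y$, the $\zeta_i$ are independent and centered. By the strong law, almost surely and for every integer $K\ge0$,
$$\frac1n\sum_{i\le n}E\big[\zeta_i^21\{|\zeta_i|>K\}\mid\upsilon_i\big]\to E\big[\zeta_1^21\{|\zeta_1|>K\}\big].$$
The case $K=0$ gives the limiting variance, and letting $K\to\infty$ gives Lindeberg's condition. Hence the conditional law of $N_n/(s\sqrt\ell)$ given $\mathcal Y$ converges weakly, almost surely, to the law of $vZ$, where $v=\sigma s^{-3/2}$.

Let $f(x)=\min(|x|^p,K)$. Weak convergence is uniform over test functions with a common bound and a common Lipschitz constant, and in particular over translates of $f$. Therefore, almost surely,
$$\inf_{a\in\mathbb R}E\Big[f\Big(a+\frac{N_n}{s\sqrt\ell}\Big)\Big|\,\mathcal Y\Big]\to\inf_{a\in\mathbb R}Ef(a+vZ)=Ef(vZ).$$
The last equality holds because the normal density is symmetric and unimodal.

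For any estimator $\hat\tau$, the difference $\hat\tau-\eta$ is $\mathcal Y$-measurable. By (26) and bounded convergence,
$$\ell^{-p/2}E|\hat\tau-\tau|^p\ge Ef\Big(\frac{\hat\tau-\eta}{\sqrt\ell}+\frac{N_n}{s\sqrt\ell}\Big)-o(1)\ge Ef(vZ)-o(1),$$
uniformly in $\hat\tau$. Letting $\ell\to\infty$ and then $K\to\infty$ proves (7).

**Step 3: upper bound.** Assume the moment conditions of the theorem. By conditional Jensen's inequality, the negative part of a step of $M$ is also in $L^p$. By (S1) and (S2), for each $\delta>0$ there is $C_\delta$ such that
$$\max(E\tau_x^p,\ E\eta_x^p)\le(1+\delta)(x/s)^p+C_\delta,\qquad x\ge0 .$$
The gap (28) is at most $(N_\eta)_-$, and the gap on $\{\tau<\eta\}$ is at most $(N_\tau)_+$. The strong Markov property gives
$$E|\eta-\tau|^p\le\frac{1+\delta}{s^p}\big[E(N_\eta)_-^p+E(N_\tau)_+^p\big]+C_\delta .$$
By (27), both $N_\eta/(s\sqrt\ell)$ and $N_\tau/(s\sqrt\ell)$ converge in law to $vZ$. Their $p$th absolute powers are uniformly integrable, by (S2) and (S3) with $q=\max(p,2)\le2p$. Letting $\ell\to\infty$ and then $\delta\to0$,
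$$\limsup_{\ell\to\infty}\ell^{-p/2}E|\eta-\tau|^p\le v^pE|Z|^p .$$
Together with (7), this gives both limits. For $p=1$, the moment conditions hold automatically when $\sigma<\infty$.

**Step 4: the case $\sigma=\infty$.** Give the observer the additional data $\zeta_i1\{|\zeta_i|>K\}$. This can only reduce $R_p$. The result is again an instance of the general model, with residuals
$$(\zeta_i-a_K(\upsilon_i))\,1\{|\zeta_i|\le K\},\qquad a_K(\upsilon_i)=\frac{E[\zeta_i1\{|\zeta_i|\le K\}\mid\upsilon_i]}{P(|\zeta_i|\le K\mid\upsilon_i)},$$
where $0/0=0$. These residuals are bounded by $2K$, so their variance $\sigma_K^2$ is finite. Hence (7) holds with $\sigma_K$ in place of $\sigma$.

As $K\to\infty$, we have $a_K(\upsilon_i)\to E[\zeta_i\mid\upsilon_i]=0$ almost surely. Fatou's lemma gives $\sigma_K^2\to\infty$. Thus $\ell^{-p/2}R_p(\ell)\to\infty$, and the same follows for the risk of $\eta_\ell$. ∎

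## References

1. U. Niesen and A. Tchamkerten, Tracking stopping times through noisy observations, *IEEE Trans. Inform. Theory* 55 (2009). arXiv:math/0701261.
2. M. V. Burnashev and A. Tchamkerten, Tracking a random walk first-passage time through noisy observations, *Ann. Appl. Probab.* 22 (2012), 1860–1879. arXiv:1005.0616.
3. M. V. Burnashev and A. Tchamkerten, Estimating a random walk first-passage time from noisy or delayed observations, *IEEE Trans. Inform. Theory* 58 (2012), 4230–4243. arXiv:1203.4810.
4. M. V. Burnashev and A. Tchamkerten, Sequential estimation of a threshold crossing time for a Gaussian random walk through correlated observations, *Probl. Inf. Transm.* 48 (2012), 142–153.
5. S. Kou and H. Zhong, First-passage times of two-dimensional Brownian motion, *Adv. Appl. Probab.* 48 (2016), 1045–1060.
6. G. Peskir, Optimal detection of a hidden target: the median rule, *Stochastic Process. Appl.* 122 (2012).
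7. F. Spitzer, A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.* 82 (1956), 323–339.
8. S. Franceschi and K. Raschel, Tutte's invariant approach for Brownian motion reflected in the quadrant, *ESAIM Probab. Stat.* 21 (2017). arXiv:1602.03054.
9. A. Gut, *Stopped Random Walks: Limit Theorems and Applications*, 2nd ed., Springer, 2009.
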